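\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
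\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\title{Coefficients of observable functions\\and why they are observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an ODE control model with rational dynamics and a function that can be
recovered from its inputs and outputs. Demin, Pogudin, and Rackauckas showed
that, when such a function is written as a normalized fraction in the inputs and
their derivatives, each coefficient can be recovered too. Their algorithm for
computing the observation field rests on this theorem.

We give a short proof of the theorem in its full generality. A commutator
identity shows that observable functions are closed under all partial
derivatives with respect to the inputs and their derivatives. One linear
projection then yields all the coefficients at once. We also prove, in a few
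lines, the accompanying bound on the orders of Lie derivatives.
\end{abstract}

\section{Introduction}

Let a control model be described by the equations
\begin{equation}\label{eq:model}
\Sigma=\begin{cases}
\bx'=\bF(\bmu,\bx,\bu),\\
\by=\bg(\bmu,\bx,\bu),
\end{cases}
\end{equation}
with states $\bx=(x_1,\ldots,x_n)$, inputs $\bu=(u_1,\ldots,u_\ell)$, outputs
$\by=(y_1,\ldots,y_m)$, a finite tuple $\bmu$ of constant parameters, and
rational functions $\bF,\bg$ over $\CC$. A function is \emph{observable} when the
inputs and outputs determine its value. The observable elements of
$\CC(\bmu,\bx)$ make up the \emph{observation field}~\cite{Bartosiewicz}. The
derivatives of the outputs are an obvious supply of observable functions, but
they involve the inputs. To get elements of the observation field from them, one
has to split the inputs off.

For input-affine systems, this is possible by the work of Wang and
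Sontag~\cite{WangSontag}. For a single input entering polynomially, Pavlov and
Pogudin~\cite[proof of Lemma~3.3]{PavlovPogudin} obtained such a splitting up to
algebraic extensions. The general case is due to Demin, Pogudin, and
Rackauckas~\cite[Theorem~4.1]{DPR}: the coefficients of any observable function
with respect to the inputs are observable. They first show that an observable
function stays observable when differentiated with respect to the
\emph{highest} derivative of an input occurring in it. The variables are then
removed one at a time, by induction on the sum of the orders. Each step uses
Pad\'e approximation to recover ratios of coefficients, and an auxiliary coprime
linear combination to pass from the ratios to the coefficients.

The contribution of this paper is a simpler proof of that theorem
(Theorem~\ref{thm:split}). We start from the same observation
as~\cite[Lemma~4.9]{DPR} and~\cite{PavlovPogudin}: finitely many generators
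involve only finitely many derivatives of the inputs. From it we deduce that the
field of observable functions is closed under \emph{every} partial derivative
$\partial/\partial u_j^{(r)}$ (Lemma~\ref{lem:partials}). All the variables can
then be treated together by linear algebra (Lemma~\ref{lem:coefficients}), so
Pad\'e approximation, the induction on the sum of the orders, and the auxiliary
combination are no longer needed.

Both of our tools are classical. The first is the commutation rule for partial
and total derivatives from the formal calculus of variations (see,
e.g.,~\cite[Section~1.1]{BDK}). The second is the argument showing that a
differential field is linearly disjoint, over its own constants, from the
constants of an extension~\cite[Chapter~II, \S1]{Kolchin}. What we add is the
observation that these two suffice.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:informal}
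explains the idea on an example. Section~\ref{sec:formal} gives the proof. It
also covers the second theorem of~\cite{DPR} and the resulting description of
the observation field. No result of~\cite{DPR} is used in the proofs.

\section{Preliminaries and problem statement}\label{sec:prelim}

A \emph{differential field} is a field with a derivation $a\mapsto a'$. We write
$a^{(\infty)}$ for $(a,a',a'',\ldots)$ and $a^{(\leqslant h)}$ for
$(a,\ldots,a^{(h)})$, which is empty if $h=-1$. For tuples, this notation is
applied componentwise. We will use three textbook facts about fields.
\begin{itemize}
\item[(F1)] If $\cF\subseteq\cG$ are subfields of a field with a derivation
$\delta$, and $\delta$ maps a generating set of $\cF$ into $\cG$, then
$\delta(\cF)\subseteq\cG$. This follows from the sum, product, and quotient rules.
\item[(F2)] In characteristic zero, a rational function over a field $\cK$ whose
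partial derivatives all vanish lies in $\cK$.
\item[(F3)] A subextension of a finitely generated field extension is finitely
generated~\cite[Theorem~24.9]{Isaacs}. This fact is used in~\cite{DPR} as well,
and Remark~\ref{rem:fg} shows how to avoid it.
\end{itemize}

\begin{definition}[{Observability, \cite[Definitions~2.4 and~2.6]{DPR}}]\label{def:obs}
We call $p\in\CC(\bmu,\bx,\bu^{(\infty)})$ \emph{observable} if there are
$P_1,P_2\in\CC[\by^{(\infty)},\bu^{(\infty)}]$ such that $P_2$ is nonzero along
some analytic solution of~\eqref{eq:model}, and $p=P_1/P_2$ along each such
solution. The \emph{observation field} $\cF_\Sigma$ consists of the observable
elements of $\CC(\bmu,\bx)$.
\end{definition}

\begin{notation}
We regard $\bmu,\bx,\bu^{(\infty)}$ as independent variables and equip
$\CC(\bmu,\bx,\bu^{(\infty)})$ with the \emph{Lie derivative}. This is the
$\CC$-linear derivation with $\bmu'=0$, $\bx'=\bF$, and
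$(u_j^{(r)})'=u_j^{(r+1)}$. Thus $g_i^{(r)}$ is the $r$-th Lie derivative of the
$i$-th output, and
\[
\cO:=\CC(\bg^{(\infty)},\bu^{(\infty)})
\]
is a differential subfield.
\end{notation}

Membership in $\cO$ often serves as the definition of observability. Its
equivalence to Definition~\ref{def:obs} is derived in~\cite[Lemma~4.4]{DPR} from
Seidenberg's embedding theorem. Local solvability of ODEs is enough.

\begin{lemma}\label{lem:field}
The set of observable functions is $\cO$.
\end{lemma}

\begin{proof}
Let $q$ be the common denominator of $\bF$ and $\bg$, and let
$R=\CC[\bmu,\bx,\bu^{(\infty)},1/q]$. For
$P\in\CC[\by^{(\infty)},\bu^{(\infty)}]$, put
$\bar P=P(\bg^{(\infty)},\bu^{(\infty)})\in R$. By the chain rule, $P$ and
$\bar P$ agree along every solution. Moreover, every nonzero $a\in R$ is nonzero
along some solution. To see this, pick a point where $q\neq0$ and $a\neq0$, take
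polynomial inputs having the finitely many relevant derivatives at $t=0$
prescribed by this point, and solve the initial value problem for $\bx$ by
Cauchy's theorem.

Hence, if $p=\bar P_1/\bar P_2\in\cO$, then $P_1,P_2$ satisfy
Definition~\ref{def:obs}. Conversely, let $P_1,P_2$ satisfy the definition for
$p=H_1/H_2$, where $H_1,H_2$ are polynomials. Then $\bar P_2\neq0$. The element
$H_2\bar P_2(H_1\bar P_2-H_2\bar P_1)$ of $R$ vanishes along all solutions, so it
is zero. Thus $p=\bar P_1/\bar P_2\in\cO$.
\end{proof}

\begin{definition}[Normalized fraction]
Let $\cK$ be a field and $\bt$ a possibly infinite family of variables. A
fraction $A/B$ with $A,B\in\cK[\bt]$, $B\neq0$, is \emph{normalized} if $A$ and
$B$ are coprime and some coefficient of $A$ or of $B$ equals $1$.
\end{definition}

Every element of $\cK(\bt)$ can be written in this way. Our problem is to show,
for $\cK=\CC(\bmu,\bx)$ and $\bt=\bu^{(\infty)}$, that if a normalized fraction
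lies in $\cO$, then so do its coefficients.

\section{Informal description of the proof}\label{sec:informal}

We illustrate the two steps on the running example of~\cite{DPR},
\[
x'=\frac{(\mu_1x+\mu_2)^2}{\mu_3+u},\qquad y=\mu_4x+\mu_5 .
\]
The derivative of the output is the observable function
\[
p=\frac{a}{b+u},\qquad\text{where } a=\mu_4(\mu_1x+\mu_2)^2,\quad b=\mu_3,
\]
and we want to see that $a$ and $b$ are observable. Put
$\partial_r=\partial/\partial u^{(r)}$.

\paragraph{Differentiating with respect to the input.}
Finitely many functions generate $\cO$ over $\CC(u^{(\infty)})$. For large $r$,
none of them involves $u^{(r)}$, so $\partial_r$ preserves $\cO$. The Lie
derivative preserves $\cO$ too, and the commutator of the two is
$\partial_{r-1}$. Going down, we find that $\partial_0$ preserves $\cO$.

\paragraph{Reading off the coefficients.}
View $a=pu\cdot1+p\cdot b$ as a linear relation between $a,1,b$ over $\cO$. Since
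$\partial_0$ kills $a$, $1$, and $b$, it gives a shorter relation over $\cO$:
\[
0=\partial_0(pu)\cdot1+\partial_0(p)\cdot b .
\]
As $\partial_0(p)\neq0$, we get $b\in\cO$, and then $a\in\cO$. In general, we
will choose a basis over $\cO$ among the coefficients and differentiate the
expansions of the others in this basis.

\section{Formal description of the proof}\label{sec:formal}

\subsection{Splitting off the inputs}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem~4.1]{DPR}}]\label{thm:split}
Let an observable function be written as a normalized fraction $A/B$ with
$A,B\in\CC(\bmu,\bx)[\bu^{(\infty)}]$. Then every coefficient of $A$ and of $B$
is observable.
\end{theorem}

We prove it in the more general form given in~\cite[Proposition~4.7]{DPR}.

\begin{proposition}\label{prop:split}
Let $k$ be a differential field of characteristic zero, let $\bx$ and $\bu$ be
finite tuples of variables, and put $\cK=k(\bx)$. Extend the derivation of $k$
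to a derivation $D$ of $\cK(\bu^{(\infty)})$ by $Du_j^{(r)}=u_j^{(r+1)}$ and
$Dx_i=f_i$, where $f_i\in\cK(\bu)$. Let $\cF$ be a field with
\[
k(\bu^{(\infty)})\subseteq\cF\subseteq\cK(\bu^{(\infty)})
\qquad\text{and}\qquad D(\cF)\subseteq\cF .
\]
If a normalized fraction $A/B$ with $A,B\in\cK[\bu^{(\infty)}]$ lies in $\cF$,
then so do the coefficients of $A$ and $B$.
\end{proposition}

Each of the two steps of Section~\ref{sec:informal} becomes a lemma.

\begin{lemma}\label{lem:partials}
The field $\cF$ of Proposition~\ref{prop:split} is closed under
$\partial_{j,r}:=\partial/\partial u_j^{(r)}$ for all $j$ and all $r\geqslant0$.
\end{lemma}

\begin{proof}
For every $r\geqslant0$, we have
\begin{equation}\label{eq:commutator}
\partial_{j,r}=\partial_{j,r+1}\circ D-D\circ\partial_{j,r+1}.
\end{equation}
Indeed, both sides are derivations. Both vanish on $\cK$, because
$D(\cK)\subseteq\cK(\bu)$. Both send $u_j^{(r)}$ to $1$ and the other variables
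in $\bu^{(\infty)}$ to $0$.

By (F3), $\cF=k(\bu^{(\infty)})(q_1,\ldots,q_N)$ for some $q_1,\ldots,q_N$. For
all large $r$, the derivation $\partial_{j,r}$ kills $q_1,\ldots,q_N$, so it
preserves $\cF$ by (F1). By~\eqref{eq:commutator}, if $\partial_{j,r+1}$
preserves $\cF$, then so does $\partial_{j,r}$. Hence all of them do.
\end{proof}

\begin{lemma}\label{lem:coefficients}
Let $\cK$ be a field of characteristic zero and $\bt$ a family of variables. Let
$\cF\subseteq\cK(\bt)$ be a subfield that contains $\bt$ and is closed under the
partial derivatives with respect to $\bt$. If a normalized fraction $p=A/B$ lies
in $\cF$, then so do the coefficients of $A$ and $B$.
\end{lemma}

\begin{proof}
Let $V\subseteq\cK(\bt)$ be the $\cF$-linear span of the coefficients of $A$ and
$B$. Among these coefficients, choose an $\cF$-basis $c_1=1,c_2,\ldots,c_s$ of
$V$. Let $\pi\colon V\to\cF$ be the first coordinate in this basis, so that $\pi$
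is $\cF$-linear and $\pi(1)=1$.

Expand any coefficient $c$ as $c=\sum_ie_ic_i$ with $e_i\in\cF$. Each partial
derivative $\partial$ kills $c,c_1,\ldots,c_s$, so
\[
0=\sum_i\partial(e_i)\,c_i .
\]
Since $\partial(e_i)\in\cF$, all the $\partial(e_i)$ vanish. By (F2),
$\pi(c)=e_1\in\cK\cap\cF$.

The monomials in $\bt$ lie in $\cF$. Hence $A,B\in V$, and $\pi(A),\pi(B)$ are
obtained by applying $\pi$ to each coefficient. In particular, they are
polynomials in $\bt$ over $\cK\cap\cF$, and $\deg\pi(B)\leqslant\deg B$.
Applying $\pi$ to $A=pB$ gives $\pi(A)=p\,\pi(B)$, that is,
\[
\pi(A)\,B=A\,\pi(B).
\]
As $A$ and $B$ are coprime, $\pi(A)=\lambda A$ and $\pi(B)=\lambda B$ for some
$\lambda\in\cK[\bt]$. The degree bound gives $\lambda\in\cK$, and the coefficient
equal to $1$ gives $\lambda=\pi(1)=1$. So $A=\pi(A)$ and $B=\pi(B)$ have their
coefficients in $\cF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
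By Lemma~\ref{lem:partials}, we can apply Lemma~\ref{lem:coefficients} with
$\bt=\bu^{(\infty)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Count the parameters among the states, with derivative zero. Apply
Proposition~\ref{prop:split} with $k=\CC$ and $\cF=\cO$, which is the field of
observable functions by Lemma~\ref{lem:field}.
\end{proof}

\subsection{Bounding the orders of Lie derivatives}

The second theorem of~\cite{DPR} says when one may stop differentiating the
outputs.

\begin{theorem}[{\cite[Theorem~4.12]{DPR}}]\label{thm:orders}
Let $\cE=\CC(\bc)\subseteq\cF_\Sigma$ be closed under the Lie derivative. Let
$\bh=(h_1,\ldots,h_m)$ be a tuple of integers $h_i\geqslant-1$ such that each
$g_i^{(h_i+1)}$ is algebraic over $\cE(\bg^{(\leqslant\bh)},\bu^{(\infty)})$.
Then the observable functions are exactly the elements of
$\CC(\bc,\bg^{(\leqslant\bh+1)},\bu^{(\infty)})$.
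\end{theorem}

\begin{remark}[On the hypothesis]\label{rem:hypothesis}
In~\cite{DPR}, the hypothesis is worded as the existence, for each $i$, of a
differential equation $Q_i$ over $\cE$ satisfied by $\by,\bu$, of order $h_i+1$
in $y_i$ and at most $h_j$ in each other $y_j$. It is used there in the form
stated above (see~\cite[Lemma~4.16]{DPR}). That is, $Q_i$ is understood to remain
nontrivial in $y_i^{(h_i+1)}$ when $\bg^{(\leqslant\bh)}$ is substituted for
$\by^{(\leqslant\bh)}$. Degenerate equations must indeed be excluded. For the
model $x_1'=x_2$, $x_2'=0$, $y_1=0$, $y_2=x_1$, the equations $y_1'=0$ and
$y_1y_2=0$ would allow $\bh=(0,-1)$, and the observable function $x_2$ would be
missed.

The tuple $\bh$ is called a \emph{parametric profile} for $\cE$ if such $Q_i$
exist and $\by,\bu$ satisfy no nontrivial equation over $\cE$ of order at most
$h_j$ in every $y_j$. In that case the leading coefficient of $Q_i$ in
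$y_i^{(h_i+1)}$ survives the substitution, so the algebraicity is automatic.
\end{remark}

As in~\cite{DPR}, we differentiate a minimal polynomial. It is enough to do so
once, and no reduction to a parametric profile is required.

\begin{lemma}\label{lem:algebraic}
Let $\cF\subseteq\cG$ be subfields of a differential field of characteristic
zero. If $\cG$ is algebraic over $\cF$ and contains the derivatives of the
elements of $\cF$, then $\cG$ is closed under the derivation.
\end{lemma}

\begin{proof}
Let $Q=\sum_ib_iT^i$ be the minimal polynomial of $a\in\cG$ over $\cF$.
Differentiating $Q(a)=0$ gives $\frac{dQ}{dT}(a)\,a'=-\sum_ib_i'a^i$. The
right-hand side lies in $\cG$, and $\frac{dQ}{dT}(a)$ is a nonzero element of
$\cG$. So $a'\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By (F1), Lemma~\ref{lem:algebraic} applies to
$\cF=\cE(\bg^{(\leqslant\bh)},\bu^{(\infty)})$ and
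$\cG=\cE(\bg^{(\leqslant\bh+1)},\bu^{(\infty)})$. Thus $\cG$ is a differential
subfield of $\cO$ containing $\CC$, $\bg$, and $\bu$. Hence $\cG=\cO$, and
Lemma~\ref{lem:field} finishes the proof.
\end{proof}

\begin{remark}[Avoiding (F3)]\label{rem:fg}
To prove Proposition~\ref{prop:split} for a given $p=A/B$, one may replace $\cF$
by its subfield $k(\bu^{(\infty)},p^{(\infty)})$. The transcendence degree of
$\cK(\bu^{(\infty)})$ over $k(\bu^{(\infty)})$ is finite, so some $p^{(s)}$ is
algebraic over $k(\bu^{(\infty)},p^{(\leqslant s-1)})$. By
Lemma~\ref{lem:algebraic}, the subfield equals
$k(\bu^{(\infty)},p^{(\leqslant s)})$. This is the finite generation needed in
Lemma~\ref{lem:partials}.
\end{remark}

\subsection{Where the two theorems meet}

Together, the theorems give the generators used by the algorithm of~\cite{DPR}.
By Remark~\ref{rem:hypothesis}, the next statement applies when
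$\cE\subseteq\CC(\bmu)$ consists of observable functions and $\bh$ is a
parametric profile for $\cE$. That case is~\cite[Corollary~4.17]{DPR}, and the
deduction is the same as there.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:orders}, write each element of
$\bg^{(\leqslant\bh+1)}$ as a normalized fraction in $\bu^{(\infty)}$. Then
$\bc$ and the coefficients of these fractions generate $\cF_\Sigma$ over $\CC$.
\end{corollary}

\begin{proof}
Let $\cG$ be the field that they generate over $\CC$. Theorem~\ref{thm:split}
gives $\cG\subseteq\cF_\Sigma$. Conversely, let $p\in\cF_\Sigma$. By
Theorem~\ref{thm:orders}, $pB=A$ for some $A,B\in\cG[\bu^{(\infty)}]$ with
$B\neq0$. Since $p$ is free of the inputs, comparing the coefficients of a
monomial that occurs in $B$ gives $p\in\cG$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDK}
A.~Barakat, A.~De~Sole, and V.~G. Kac.
Poisson vertex algebras in the theory of Hamiltonian equations.
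\emph{Japanese Journal of Mathematics}, 4:141--252, 2009. arXiv:0907.1275.

\bibitem{Bartosiewicz}
Z.~Bartosiewicz.
Rational systems and observation fields.
\emph{Systems \& Control Letters}, 9:379--386, 1987.

\bibitem{DPR}
A.~Demin, G.~Pogudin, and C.~Rackauckas.
Observable functions of rational ODE models and how to find them.
arXiv:2609.06134, 2026.

\bibitem{Isaacs}
I.~M. Isaacs.
\emph{Algebra: A Graduate Course}.
American Mathematical Society, 2009.

\bibitem{Kolchin}
E.~R. Kolchin.
\emph{Differential Algebra and Algebraic Groups}.
Academic Press, 1973.

\bibitem{PavlovPogudin}
D.~Pavlov and G.~Pogudin.
On realizing differential-algebraic equations by rational dynamical systems.
In \emph{Proceedings of ISSAC 2022}. ACM, 2022. arXiv:2203.03555.

\bibitem{WangSontag}
Y.~Wang and E.~D. Sontag.
On two definitions of observation spaces.
\emph{Systems \& Control Letters}, 13:279--289, 1989.

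\end{thebibliography}

\end{document}
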